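\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\RL}{{\mathbb R}}
\newcommand{\IN}{{\mathbb Z}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\med}{\operatorname{med}}
\newcommand{\head}[2]{\medskip\noindent{\bf #1.} [{\sc #2}]\ }
\newcommand{\rems}{\medskip\noindent{\bf Remarks.}\par}
\newcommand{\pf}[1]{\medskip\noindent{\sc Proof of #1. }}
\newcommand{\eop}{\hfill$\Box$\par\medskip}

\title{SHARP TAIL COMPARISON\\ FOR COMPOUND POISSON DISTRIBUTIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract: }
We show that the upper tail of a centered Lipschitz function of a compound
Poisson vector is at most twice the tail of the centered sum of the norms of
its jumps, after a shift comparable to the expected largest jump. Neither the
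factor nor the constant in the shift can be lowered. The bound holds at every
level, in every dimension, and for every jump law with finite mean. It extends
to Lipschitz functionals of a Poisson process and a Gaussian vector and, with
a different centering, needs no moments at all. It replaces the power-law
bounds of Kontoyiannis and Madiman (2006) by the tail of the compound Poisson
law itself.

\section{Introduction}

A concentration inequality controls the deviations of a complicated function
of a random object by those of a simple one. The model case is Gaussian. If
$\xi$ is a standard Gaussian vector in $\RL^d$ and $f$ is 1-Lipschitz, then
\cite{CIS},
\begin{equation}
\Pr\{f(\xi)-E[f(\xi)]>t\}\leq 2\Pr\{\xi_1>t\}.
\label{eq:CIS}
\end{equation}
The right-hand side is the actual tail of a linear function, so at no level
$t$ is more than a factor 2 lost.

For compound Poisson laws the known results have a different form. Let
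$X=\sum_{i=1}^WX_i$, where $W\sim$ Poisson$(\la)$ and the $X_i$ are
independent of each other and of $W$, with common law $Q$. If $Q$ has
exponential moments, Lipschitz functions of $X$ satisfy bounds of Chernoff
type \cite{BL,Wu,H}. These are obtained by the Herbst argument or a variant
of it: a functional inequality is turned into a differential inequality for
the Laplace transform, and Markov's inequality is applied at the end.
Kontoyiannis and Madiman \cite{KM} adapted the argument to heavy tails. For
$Q$ on the positive integers, with moments $q_\alpha=\sum_jj^\alpha Q_j$ and
$L=\sup\{\alpha:q_\alpha<\infty\}>1$, their main theorem bounds
$\Pr\{|f(X)-E[f(X)]|>t\}$ by an explicit multiple of $t^{-\alpha}$, for each
$\alpha<L$. This does not reach the exponent $L$. For 1-Lipschitz $f$ it is
also trivial when $t\leq2\la q_1$, although the standard deviation of $X$ is
$\sqrt{\la q_2}$.

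Our aim is to prove the analog of (\ref{eq:CIS}) for all compound Poisson
laws, and more generally for all infinitely divisible laws. We run the Herbst
argument on $\min\{f,t\}$, so that the tail probability enters the
differential inequality and Markov's inequality is never used. The outcome is
an integral of the Chernoff bounds over their parameter. The following result
is what lets us recognize such an integral as a tail probability.

\head{Theorem 1}{Tail Formula}
Let $r\geq0$, and let $Y$ be a nonconstant random variable with
$$
\La(\theta):=\log E[e^{\theta Y}]=\frac{\sigma^2\theta^2}{2}
+\int_{(0,r]}(e^{\theta y}-1-\theta y)\,\Pi(dy),
$$
where $\Pi$ is a measure with $v:=\sigma^2+\int y^2\,\Pi(dy)<\infty$. For
$t>0$ define
$$
I_-(t)=\int_{-\infty}^0e^{\theta t-\La(\theta)}d\theta,\qquad
I_+(t)=\int_0^{\infty}e^{\theta t-\La(\theta)}d\theta,\qquad
R(t)=\frac{I_-(t)}{I_-(t)+I_+(t)}.
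$$
Then
$$\Pr\{Y\geq t\}\leq R(t)\leq\Pr\{Y>t-r\}.$$

Both inequalities are equalities for the Gaussian law. They are also
equalities at the atoms of a centered Poisson law, where they reduce to the
classical identity between Poisson and gamma probabilities.

The concentration bounds are stated in Section~2, Theorem~1 is proved in
Section~3, and the remaining proofs are in Section~4. For compound Poisson
vectors, the main result (Theorem~3) gives the following.

\head{Corollary 2}{Compound Poisson Vectors}
Let $X=\sum_{i=1}^WX_i$ be compound Poisson in a separable Banach space, with
$E\|X_1\|<\infty$. Put $S=\sum_{i=1}^W\|X_i\|$ and $J=\max_{i\leq W}\|X_i\|$,
with $J=0$ if $W=0$. If $f$ is 1-Lipschitz, then for every real $t$,
$$\Pr\{f(X)-E[f(X)]>t+4E[J]\}\leq2\Pr\{S-E[S]>t\}.$$

In the setting of \cite{KM} we have $S=X$, so that up to the shift and the
factor 2 the identity is the worst Lipschitz function at every level. No
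regularity of $Q$ is assumed, and the same inequality covers power-law,
log-normal, Weibull and Poisson tails.

The closest earlier results fall into three groups. First, Wu \cite{Wu},
Houdr\'e \cite{H} and Houdr\'e and Privault \cite{HP} proved Chernoff bounds
for infinitely divisible vectors and Poisson functionals; see also \cite{Pau},
which we have not been able to consult. We use the covariance method of
\cite{H,HP}. In the Gaussian case, Bobkov, G\"otze and Houdr\'e \cite{BGH}
had already used that method to recover the factor $1/t$ that the Chernoff
bound misses.

Second, Houdr\'e and Marchal \cite{HM1,HM2} and Breton, Houdr\'e and Privault
\cite{BHP} treated heavy tails by separating the large jumps from the small
ones. We borrow this splitting, and also the centering of Theorem~3(i), from
\cite{HM1,HM2}. Those works add a Chernoff bound for the small jumps to a
bound for the large ones, under growth conditions on the L\'evy measure. Here
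the small jumps are compared with a true tail, so the two parts can be
convolved back together with no further loss. Later work on heavy tails
includes moment inequalities on Poisson space \cite{GST} and Fuk--Nagaev
inequalities for Lipschitz functions \cite{MF}.

Third, Klein, Ma and Privault \cite{KMP} compared a Poisson functional with a
linear one, for convex test functions with convex derivative. The method of
Pinelis \cite{Pin} and Bentkus \cite{Ben} turns such a comparison into a bound
by $e^2/2$ times the least log-concave majorant of the linear tail. That
majorant is identically 1 for a heavy tail. There are variants for tails with
a power-type concavity \cite{Pin}, but they need that regularity, and the
comparison is void when the variance is infinite. We know of no earlier bound
by a universal multiple of the shifted tail that is valid for every L\'evy
measure.

\section{Concentration Bounds}

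Let $\eta$ be a Poisson process with $\sigma$-finite intensity $\nu$ on a
measurable space, and let $\xi$ be an independent standard Gaussian vector in
$\RL^d$, $d\geq1$. For a real random variable $F=F(\xi,\eta)$ write
$D_xF=F(\xi,\eta+\delta_x)-F(\xi,\eta)$, and write $\nabla F$ for the gradient
in $\xi$. Fix $\sigma\geq0$ and a measurable $h\geq0$ with
$\int\min\{h^2,1\}\,d\nu<\infty$. We call $F$ {\em $(\sigma,h)$-Lipschitz} if
$F(\cdot,\eta)$ is almost surely $\sigma$-Lipschitz and
$$|D_xF|\leq h(x)\qquad(\Pr\otimes\,\nu)\mbox{-almost everywhere}.$$
For $r>0$ let $\eta_r$ be the restriction of $\eta$ to $\{h\leq r\}$, and put
$$
Y_r=\sigma\xi_1+\int_{\{h\leq r\}}h\,d(\eta-\nu),\qquad
B_r=\int_{\{h>r\}}h\,d\eta,\qquad b_r=\int_{\{h>r\}}h\,d\nu.
$$
When $b_1<\infty$ we also define
$$Z=Y_r+B_r-b_r,\qquad \Delta=\inf_{r>0}\,(r+b_r).$$
Thus $Z$, which does not depend on $r$, is the centered linear functional with
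$D_xZ=h(x)$. Finally, $J$ is the supremum of $h$ over the points of $\eta$,
with $J=0$ if there are none.

\head{Theorem 3}{Tail Comparison}
Let $F$ be $(\sigma,h)$-Lipschitz.
\begin{itemize}
\item[{\bf (i)}] For every $r>0$, the mean $m_r=E[F(\xi,\eta_r)]$ exists, and
for every real $t$,
$$\Pr\{F-m_r>t+2r\}\leq2\Pr\{Y_r+B_r>t\}.$$
\item[{\bf (ii)}] If $b_1<\infty$, then $F$ is integrable and, for every real $t$,
\begin{equation}
\Pr\{F-E[F]>t+2\Delta\}\leq2\Pr\{Z>t\}.
\label{eq:main}
\end{equation}
Moreover, $E[J]\leq\Delta\leq2E[J]$.
\item[{\bf (iii)}] Each constant in (\ref{eq:main}) is optimal, whatever the
value of the other. That is, if finite constants $c,C\geq0$ are such that
$$\Pr\{F-E[F]>t+c\Delta\}\leq C\Pr\{Z>t\}$$
always holds, then $c\geq2$ and $C\geq2$. This remains true if the inequality
is required only for linear functions of compound Poisson vectors in
$\IN_+^2$, and only when $\Pr\{Z>t\}$ is below a prescribed positive number.
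\end{itemize}

\rems
1. Since $Z$ is itself $(\sigma,h)$-Lipschitz, the theorem locates the
concentration function of the whole class:
$$\Pr\{Z>t\}\leq\sup_F\Pr\{F-E[F]>t\}\leq2\Pr\{Z>t-2\Delta\}.$$
By part (iii), the tempting statements with no shift or with factor 1 are
false, even far out in the tail. Applying (\ref{eq:main}) to $\pm F$ gives
$$\Pr\{|F-E[F]|>t+2\Delta\}\leq4\Pr\{Z>t\}.$$
We have not determined the best two-sided factor, which lies between 2 and 4.

2. Let $X$ be any infinitely divisible vector in $\RL^d$, with L\'evy measure
$\nu$ and Gaussian part $A\xi$, and let $f$ be 1-Lipschitz for some norm. By
the L\'evy--It\^o decomposition, $f(X)$ is $(\sigma,h)$-Lipschitz with
$h(x)=\|x\|$ and $\sigma=\sup_{|u|=1}\|Au\|$. If $\nu=0$ then $\Delta=0$ and
(\ref{eq:main}) is exactly (\ref{eq:CIS}). For a particular norm, $Z$ need not
be a Lipschitz function of $X$. It is one for compound Poisson vectors in the
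positive orthant with the $\ell_1$ norm, and in particular on $\IN_+$.

3. In the setting of \cite{KM}, $E[J]\leq(\la q_\alpha)^{1/\alpha}$ for every
$\alpha\geq1$. If $L>2$ the shift is therefore $o(\sqrt\la)$ as
$\la\to\infty$, and (\ref{eq:main}) is informative from the central limit
scale onward. For fixed $\la$ and $t\to\infty$ the one-dimensional problem is
much easier, because of the pointwise bound
\begin{equation}
|f(X)-E[f(X)]|\leq X+E[X].
\label{eq:easy}
\end{equation}
But (\ref{eq:easy}) says nothing about deviations smaller than $\la q_1$.

\medskip

For a fixed subexponential jump law, the factor and the shift both disappear
in the limit, even for two-sided deviations. Recall that a law on
$(0,\infty)$ with unbounded support is {\em subexponential} if the tail of its
convolution square is asymptotic to twice its own tail. Regularly varying
laws are examples.

\head{Corollary 4}{Exact Asymptotics}
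Suppose that the law of $h$ under the normalized restriction of $\nu$ to
$\{h>1\}$ is subexponential. Then, with the supremum taken over all
$(\sigma,h)$-Lipschitz $F$ and all their medians,
$$\lim_{t\to\infty}\frac{\sup_F\Pr\{|F-\med F|>t\}}{\nu\{h>t\}}=1.$$
If $b_1<\infty$, the same holds with $E[F]$ in place of $\med F$.

\rems
4. If $Q$ has tail $\sim at^{-L}$, the bound $O(t^{-\alpha})$, $\alpha<L$, of
\cite{KM} becomes $(1+o(1))\la at^{-L}$, uniformly in $f$ and in any
dimension. The corollary also covers stable vectors of every index in $(0,2)$.

\medskip

When the jumps are bounded, the factor improves as $t$ grows.

\head{Theorem 5}{Bounded Jumps}
Suppose that $h\leq r$ and $v=\sigma^2+\int h^2d\nu>0$. Let $F$ be
$(\sigma,h)$-Lipschitz, and let $R$ be the function of Theorem~1 for $Y=Z$.
\begin{itemize}
\item[{\bf (i)}] For every $t>0$,
$$\Pr\{F-E[F]>t+r\}\leq\min\{2,e^{v/t^2}\}\,R(t)
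\leq\min\{2,e^{v/t^2}\}\Pr\{Z>t-r\}.$$
\item[{\bf (ii)}] If $\sigma=0$ and $b:=\int h\,d\nu<\infty$, then for every $t>b$,
$$\Pr\{F-E[F]\geq t\}\leq\frac{t}{t-b}\,e^{v/t^2}R(t).$$
\item[{\bf (iii)}] Suppose instead that $r,v>0$ and that $F=F(\eta)$ satisfies
only $|D_xF|\leq r$ almost everywhere and $\int(D_xF)^2\nu(dx)\leq v$ almost
surely. Then (i) holds with $Z=r(N-v/r^2)$, where $N\sim$ Poisson$(v/r^2)$.
\end{itemize}

\rems
5. The bounds of \cite{Wu,H}, recovered in \cite[Theorem~5]{KM}, are the
Chernoff bounds for the variables $Z$ appearing here. (For the one-sided
statement in \cite{Wu} it suffices that $D_xF\leq r$.) If $Z=N-\la$ with
$N\sim$ Poisson$(\la)$, then $R(k-\la)=\Pr\{N\geq k\}$ for integers $k>\la$.
So as $k\to\infty$, part (ii) replaces the factor $e^2/2$ obtainable from
\cite{KMP,Ben} by $1+o(1)$, with no shift.

\medskip

The main theorem of \cite{KM} also applies to any law on $\IN_+$ that
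satisfies their modified log-Sobolev inequality with parameters $(\la,Q)$.
Applying that inequality to $\epsilon g$ and letting $\epsilon\to0$ gives, for
$X$ with such a law and all bounded $g$,
\begin{equation}
\Var g(X)\leq\la\sum_{j\geq1}Q_j\,E\big[(g(X+j)-g(X))^2\big].
\label{eq:poin}
\end{equation}
We do not know whether (\ref{eq:main}) extends to these laws. However,
(\ref{eq:poin}) alone gives the optimal asymptotic bound.

\head{Theorem 6}{Laws with a Poincar\'e Inequality}
Suppose that $X$ takes values in $\IN_+$ and satisfies (\ref{eq:poin}), where
$Q$ is subexponential with finite mean. Then $E[X]<\infty$ and, with the
supremum taken over all 1-Lipschitz $f$,
$$\limsup_{t\to\infty}
\frac{\sup_f\Pr\{|f(X)-E[f(X)]|>t\}}{\la\sum_{j>t}Q_j}\leq1.$$

\section{Proof of Theorem~1}

Elementary bounds on the exponential give
\begin{equation}
0\leq\La(-\theta)\leq\frac{v\theta^2}{2}\leq\La(\theta),\qquad\theta\geq0.
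\label{eq:skew}
\end{equation}
Hence $I_+$ is finite and smooth on all of $\RL$, $I_-(t)\leq1/t$ for $t>0$,
and $R$ is continuous on $(0,\infty)$. Also $Y$ is unbounded above, since
$\La(\theta)/\theta\to\infty$.

Take $a<a'$ with $\Pr\{Y\leq a\}>0$, and a nondecreasing $C^1$ function $\chi$
equal to 0 on $(-\infty,a]$ and to 1 on $[a',\infty)$. Define
$$p(\theta)=E\big[\chi(Y)e^{\theta Y-\La(\theta)}\big],\qquad\theta\in\RL.$$
For $\theta<0$ we have
$p(\theta)\leq E[e^{\theta(Y-a)};Y>a]/\Pr\{Y\leq a\}$, and for $\theta>0$ we have
$1-p(\theta)\leq E[e^{\theta(Y-a')};Y<a']/\Pr\{Y\geq a'\}$. By bounded
convergence, $p(-\infty)=0$ and $p(+\infty)=1$.

To compute $p'$ we use the standard identity
$$E[Yg(Y)]=\sigma^2E[g'(Y)]+\int y\,E[g(Y+y)-g(Y)]\,\Pi(dy),$$
valid for $C^1$ functions with $g$ and $g'$ of at most exponential growth. It
follows from Gaussian integration by parts and the Mecke formula
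\cite[Theorem~4.1]{LP}, applied to the jumps larger than $1/n$, on letting
$n\to\infty$ in $L^2$. For $g(z)=\chi(z)e^{\theta z}$ we have
$g'(z)=\theta g(z)+e^{\theta z}\chi'(z)$ and
$$g(z+y)-g(z)=(e^{\theta y}-1)g(z)+e^{\theta(z+y)}\big(\chi(z+y)-\chi(z)\big).$$
Therefore $E[Yg(Y)]=\La'(\theta)E[g(Y)]+\int e^{\theta z}\mu(dz)$, where the
measure $\mu$ is defined by
$$\int\varphi\,d\mu=\sigma^2E[\varphi(Y)\chi'(Y)]
+\int y\,E\big[\varphi(Y+y)\big(\chi(Y+y)-\chi(Y)\big)\big]\,\Pi(dy).$$
This measure is nonnegative and finite, does not depend on $\theta$, and is
carried by $[a,a'+r]$. Thus, for any $u$,
$$p'(\theta)=e^{\theta u-\La(\theta)}k(\theta),\qquad\mbox{where }
k(\theta)=\int e^{\theta(z-u)}\mu(dz).$$

If $u=a'+r>0$, then $k$ is nonincreasing. Integrating $p'$ over the two
half-lines gives
$$p(0)\geq k(0)I_-(u),\qquad 1-p(0)\leq k(0)I_+(u),$$
so that $p(0)\geq R(a'+r)$. If $u=a>0$, then $k$ is nondecreasing, both
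inequalities are reversed, and $p(0)\leq R(a)$.

Now fix $t>0$ and $0<\epsilon<t$. The choice $a=t-\epsilon$, $a'=t$ is allowed
because $E[Y]=0$, and it gives $\Pr\{Y\geq t\}\leq p(0)\leq R(t-\epsilon)$.
For the second inequality we may assume that $\Pr\{Y\leq t-r\}>0$. Then the
choice $a=t-r$, $a'=a+\epsilon$ gives
$\Pr\{Y>t-r\}\geq p(0)\geq R(t+\epsilon)$. Let $\epsilon\to0$.
\eop

\section{Concentration Proofs}

We use two known covariance identities. For Lipschitz functions
$\varphi,\psi$ on $\RL^d$, and an independent copy $\xi'$ of $\xi$, we have
\cite{BGH},
\begin{equation}
\Cov(\varphi(\xi),\psi(\xi))=\int_0^1
E\big\langle\nabla\varphi(s\xi+\sqrt{1-s^2}\,\xi'),\nabla\psi(\xi)\big\rangle\,ds.
\label{eq:covG}
\end{equation}
Let $\eta^{(s)}$ be obtained by keeping each point of $\eta$ independently
with probability $s$ and adding an independent Poisson process of intensity
$(1-s)\nu$. It has the same law as $\eta$. If $U(\eta)$ and $V(\eta)$ are
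square-integrable and $DU,DV\in L^2(\Pr\otimes\,\nu)$, then
\cite[Theorem~20.2]{LP},
\begin{equation}
\Cov(U,V)=\int_0^1E\int D_xU(\eta^{(s)})\,D_xV(\eta)\,\nu(dx)\,ds.
\label{eq:covP}
\end{equation}

Suppose that $v=\sigma^2+\int h^2d\nu<\infty$, that $U$ is square-integrable
and $(\sigma,h)$-Lipschitz, and that $V$ is a Lipschitz function of $U$. Write
$$\Cov(U,V)=E[\Cov(U,V|\eta)]+\Cov(E[U|\eta],E[V|\eta]).$$
Apply (\ref{eq:covG}) to the first term and (\ref{eq:covP}) to the second.
Since $D_x$ commutes with integration over $\xi$, we obtain
\begin{equation}
\Cov(U,V)\leq\sigma E|\nabla V|+\int h(x)\,E|D_xV|\,\nu(dx).
\label{eq:cov}
\end{equation}
In particular, if $F$ is $(\sigma,h)$-Lipschitz, its truncations at $\pm n$
have variance at most $v$. They converge almost surely, so their means stay
bounded by Chebyshev's inequality, and Fatou's lemma shows that $F$ is
square-integrable with $\Var F\leq v$.

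The key step is the following truncated form of the Herbst argument.

\medskip\noindent{\bf Proposition 7.}
Suppose that $h\leq r$ and $v>0$, and let $\La,I_\pm,R$ be as in Theorem~1 for
$Y=Z$. If $F$ is $(\sigma,h)$-Lipschitz, then for every $t>0$,
\begin{equation}
\Pr\{F-E[F]>t+r\}\leq\frac{1}{1+tI_+(t)}\leq\min\{2,e^{v/t^2}\}\,R(t).
\label{eq:prop}
\end{equation}

\pf{Proposition~7}
Assume that $E[F]=0$, and put
$$U=\min\{F,t\},\qquad G(\theta)=E[e^{\theta U}],\qquad
A=\{F>t+r\},\qquad p=\Pr(A).$$
The variable $U$ is $(\sigma,h)$-Lipschitz, integrable and bounded above.
Hence $G$ is $C^1$ on $[0,\infty)$, and $e^{\theta U}$ is a Lipschitz function
of $U$ for $\theta\geq0$. Since $E[U]\leq0$,
$$G'(\theta)=E[Ue^{\theta U}]\leq\Cov(U,e^{\theta U}).$$
On $A$ we have $U=t$, $\nabla U=0$ and $D_xU=0$, the last because adding a
point lowers $F$ by at most $r$. Off $A$,
$$|\nabla e^{\theta U}|\leq\sigma\theta e^{\theta U},\qquad
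|D_xe^{\theta U}|\leq(e^{\theta h(x)}-1)e^{\theta U}.$$
As $\La'(\theta)=\sigma^2\theta+\int h(e^{\theta h}-1)\,d\nu$, inequality
(\ref{eq:cov}) yields
\begin{equation}
G'(\theta)\leq\La'(\theta)\,E[e^{\theta U};A^c]
=\La'(\theta)\big(G(\theta)-pe^{\theta t}\big).
\label{eq:ode}
\end{equation}
Equivalently, $(e^{-\La}G)'\leq-p\La'e^{\theta t-\La}$. We integrate over
$(0,\infty)$, using $G(0)=1$ and $G\geq0$, and then integrate by parts:
$$1\geq p\int_0^\infty\La'(\theta)e^{\theta t-\La(\theta)}d\theta
=p\,\big(1+tI_+(t)\big).$$
This is the first inequality in (\ref{eq:prop}).

For the second, note that $\La$ is convex with $\La(0)=0$, and hence
superadditive on $[0,\infty)$. So for every real $s$,
$$I_+'(s)=\int_0^\infty\!\!\int_0^\infty
e^{(\alpha+\beta)s-\La(\alpha+\beta)}d\alpha\,d\beta\leq I_+(s)^2,$$
that is, $(1/I_+)'\geq-1$. By (\ref{eq:skew}) we also have
$I_-(t)\geq I_+(-t)$. Therefore,
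$$\frac1{I_-(t)}\leq\frac1{I_+(-t)}\leq\frac1{I_+(t)}+2t,
\qquad\mbox{and so}\qquad
\frac1{R(t)}=1+\frac{I_+(t)}{I_-(t)}\leq2\big(1+tI_+(t)\big).$$
Finally, by (\ref{eq:skew}) and Jensen's inequality,
$$1\geq tI_-(t)\geq\int_0^\infty te^{-\theta t}e^{-v\theta^2/2}d\theta\geq e^{-v/t^2},$$
so that
$1/R(t)=(tI_-(t)+tI_+(t))/(tI_-(t))\leq e^{v/t^2}(1+tI_+(t))$.
\eop

With Proposition~7 and Theorem~1 in hand, we turn to the results of Section~2.

\pf{Theorem~3}
Fix $r>0$ and write $F_r=F(\xi,\eta_r)$. The set $\{h>r\}$ has finite
$\nu$-measure. If that measure is positive, then conditioning $\eta$ to have
exactly $k$ points there, an event of positive probability, gives $\eta_r$
plus $k$ independent points drawn from the normalized restriction of $\nu$.
So the almost everywhere hypotheses on $F$ apply at $\eta_r$, and at each step
as these points are added one by one. It follows that $F_r$ is a
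$(\sigma,h)$-Lipschitz functional of $(\xi,\eta_r)$, hence square-integrable,
and that
\begin{equation}
|F-F_r|\leq B_r\qquad\mbox{almost surely}.
\label{eq:split}
\end{equation}

We claim that, for every real $s$,
\begin{equation}
\Pr\{F_r-m_r>s+2r\}\leq2\Pr\{Y_r>s\}.
\label{eq:small}
\end{equation}
If $Y_r=0$ then $\Var F_r=0$ and this is clear. Otherwise, Proposition~7 and
Theorem~1 give, for $t>0$,
$$\Pr\{F_r-m_r>t+r\}\leq\frac1{1+tI_+(t)}\leq2\Pr\{Y_r>t-r\},$$
which proves (\ref{eq:small}) for $s>-r$. Letting $t\to0$ in the second of
these inequalities gives $2\Pr\{Y_r>-r\}\geq1$, which proves it for $s\leq-r$.

Now $B_r$ is independent of $(F_r,Y_r)$. Using (\ref{eq:split}), and applying
(\ref{eq:small}) conditionally on $B_r$ with $s=t-B_r$,
$$\Pr\{F-m_r>t+2r\}\leq\Pr\{F_r-m_r>t-B_r+2r\}\leq2\Pr\{Y_r+B_r>t\}.$$
This proves (i).

If $b_1<\infty$, then (\ref{eq:split}) shows that $F$ is integrable and
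$|E[F]-m_r|\leq b_r$. By (i),
$$\Pr\{F-E[F]>t+2r+2b_r\}\leq\Pr\{F-m_r>t+b_r+2r\}\leq2\Pr\{Z>t\}.$$
Letting $r+b_r$ decrease to $\Delta$ gives (\ref{eq:main}). Next,
$J\leq r+B_r$ for every $r$, so $E[J]\leq\Delta$. Conversely
$\Delta\leq J+b_J$, where $b_0=\int h\,d\nu$. By the Mecke formula,
$$E[b_J]=\int h(x)\Pr\{J<h(x)\}\,\nu(dx)
=E\int h(x)\,{\bf 1}\{J(\eta-\delta_x)<h(x)\}\,\eta(dx)\leq E[J],$$
since at most one point has a value of $h$ strictly larger than all the
others. This proves (ii).

For (iii), let $H>1$ be an integer, and let $N_1,N_2$ be independent Poisson
variables with means $\la$ and $H^{-2}$. Consider the compound Poisson vector
$(N_1,HN_2)$ with the $\ell_1$ norm. Then $Z=N_1+HN_2-\la-1/H$, and taking
$r=1$ or $r\to0$ shows that $\Delta\leq\min\{1,\la\}+1/H$. Fix $\la>0$ and
$s\in\RL$, and put $t=H-\la-1/H+s$. Separating the cases $N_2=0$, $N_2=1$ and
$N_2\geq2$, we find that, as $H\to\infty$,
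\begin{equation}
\Pr\{Z>t\}=\Pr\{N_1+HN_2>H+s\}=H^{-2}\big(\Pr\{N_1>s\}+o(1)\big).
\label{eq:ex}
\end{equation}
In particular this probability tends to 0.

First take $F=HN_2$ and $s=\la-c-1$. For $H>c$ we have $t+c\Delta<H-1/H$, so
that $F-E[F]>t+c\Delta$ whenever $N_2\geq1$. This event has probability
$H^{-2}(1+o(1))$, and (\ref{eq:ex}) forces $1\leq C\Pr\{N_1>\la-c-1\}$.
Letting $\la\to\infty$, the central limit theorem gives $C\geq2$.

Next suppose that $c<2$, and take $F=HN_2-N_1$ and $s=0$. On the event
$\{N_1=0,N_2=1\}$ we have $F-E[F]=H+\la-1/H$, which exceeds $t+c\Delta$ for
large $H$. Now (\ref{eq:ex}) forces $e^{-\la}\leq C(1-e^{-\la})$, which is
false for small $\la$. Hence $c\geq2$.
\eop

\pf{Corollary~2}
Take $\eta=\sum_{i=1}^W\delta_{X_i}$, $\nu=\la Q$, $\sigma=0$ and
$h(x)=\|x\|$. Then $f(X)$ is $(0,h)$-Lipschitz, $Z=S-E[S]$ and
$2\Delta\leq4E[J]$, so Theorem~3(ii) applies.
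\eop

For Corollary~4 and Theorem~6 we use two standard facts
\cite[Chapter~3]{FKZ}. A subexponential tail is asymptotically unchanged by a
fixed shift. Also, if $X_1,X_2,\ldots$ are independent with a common
subexponential law, and $N$ is an independent Poisson or geometric variable,
then
\begin{equation}
\Pr\{X_1+\cdots+X_N>t\}\sim E[N]\Pr\{X_1>t\},\qquad t\to\infty.
\label{eq:subexp}
\end{equation}

\pf{Corollary~4}
By (\ref{eq:subexp}), $\Pr\{B_1>t\}\sim\nu\{h>t\}$. The ratio
$\Pr\{B_1>t-1\}/\Pr\{B_1>t\}$ therefore tends to 1, and is bounded on $\RL$ by
some $K\geq1$. Thus $\Pr\{B_1>t-u\}/\Pr\{B_1>t\}$ tends to 1 for each $u$ and
is at most $K^{|u|+1}$. By dominated convergence,
\begin{equation}
\Pr\{B_1+U>t\}\sim\nu\{h>t\}
\label{eq:absorb}
\end{equation}
whenever $U$ is independent of $B_1$ and has all exponential moments.

Let $V\geq0$ be independent of $B_1$, with
$\Pr\{V>s\}=\min\{1,4\Pr\{Y_1>s-2\}\}$ for $s\geq0$. It has all exponential
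moments. By (\ref{eq:split}), and (\ref{eq:small}) applied to $\pm F$, the
variable $|F-m_1|$ is stochastically dominated by $B_1+V$. Consequently the
medians of $F$, and its mean when $b_1<\infty$, lie within a distance $a$ of
$m_1$, where $a$ does not depend on $F$. The upper bound follows from
(\ref{eq:absorb}) with $U=V+a$. For the lower bound take $F=Y_1+B_1$, and use
(\ref{eq:absorb}) with $U$ equal to $Y_1$ minus the centering constant.
\eop

\pf{Theorem~5}
Part (i) is Proposition~7 combined with Theorem~1.

For (ii), repeat the proof of Proposition~7 with $A=\{F\geq t\}$. On this
event $U=t$ and $|D_xe^{\theta U}|\leq e^{\theta t}$, so (\ref{eq:ode}) becomes
$$G'(\theta)\leq\La'(\theta)\big(G(\theta)-pe^{\theta t}\big)+pbe^{\theta t}.$$
Integrating as before,
$1\geq p(1+(t-b)I_+(t))\geq p(1-b/t)(1+tI_+(t))$, and the second inequality in
(\ref{eq:prop}) gives the result.

For (iii), applying (\ref{eq:covP}) to truncations shows as before that $F$ is
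square-integrable. In the original notation of Proposition~7, we have
$|D_xU|\leq|D_xF|$ and, by convexity,
$$|D_xe^{\theta U}|\leq\frac{e^{\theta r}-1}{r}\,|D_xU|\,e^{\theta U}{\bf 1}_{A^c}.$$
By the Cauchy--Schwarz inequality,
$\int|D_xU(\eta^{(s)})\,D_xU(\eta)|\,\nu(dx)\leq v$ almost surely. So
(\ref{eq:covP}) gives (\ref{eq:ode}) with
$\La'(\theta)=(v/r)(e^{\theta r}-1)$. This $\La$ is the log-Laplace transform
of $r(N-v/r^2)$, and the rest of the argument is unchanged.
\eop

\pf{Theorem~6}
Put $T(k)=\Pr\{X>k\}$ for $k\in\IN$. Taking $g$ in (\ref{eq:poin}) to be the
indicator of $(k,\infty)$,
$$T(k)(1-T(k))\leq\la\sum_{j\geq1}Q_j\big(T(k-j)-T(k)\big).$$
Fix $\epsilon\in(0,1)$ and an integer $m$ with $T(m)\leq\epsilon$, and let
$\rho=\la/(\la+1-\epsilon)$. Then $T(k)\leq\rho\sum_jQ_jT(k-j)$ for $k\geq m$.
Let $N$ be geometric with $\Pr\{N\geq n\}=\rho^n$, and let
$X'=m+X_1+\cdots+X_N$, where the $X_i$ have law $Q$ and all these variables
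are independent. The tail of $X'$ equals 1 for $k<m$, and satisfies the same
recursion with equality for $k\geq m$. By induction on $k$, $X$ is
stochastically dominated by $X'$. In particular $E[X]<\infty$. Since
$E[N]=\la/(1-\epsilon)$, (\ref{eq:easy}) and (\ref{eq:subexp}) bound the upper
limit in the theorem by $1/(1-\epsilon)$. Let $\epsilon\to0$.
\eop

\begin{thebibliography}{99}

\bibitem{Ben} V.~Bentkus. On Hoeffding's inequalities.
{\em Ann. Probab.}, 32:1650--1673, 2004.

\bibitem{BGH} S.G.~Bobkov, F.~G\"otze and C.~Houdr\'e. On Gaussian and
Bernoulli covariance representations. {\em Bernoulli}, 7:439--451, 2001.

\bibitem{BL} S.G.~Bobkov and M.~Ledoux. On modified logarithmic Sobolev
inequalities for Bernoulli and Poisson measures.
{\em J. Funct. Anal.}, 156:347--365, 1998.

\bibitem{BHP} J.-C.~Breton, C.~Houdr\'e and N.~Privault. Dimension free and
infinite variance tail estimates on Poisson space.
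{\em Acta Appl. Math.}, 95:151--203, 2007.

\bibitem{CIS} B.S.~Cirel'son, I.A.~Ibragimov and V.N.~Sudakov. Norms of
Gaussian sample functions. In {\em Lecture Notes in Math.} 550, pages 20--41.
Springer, 1976.

\bibitem{FKZ} S.~Foss, D.~Korshunov and S.~Zachary. {\em An Introduction to
Heavy-Tailed and Subexponential Distributions}. Second edition, Springer, 2013.

\bibitem{GST} A.~Gusakova, H.~Sambale and C.~Th\"ale. Concentration on Poisson
spaces via modified $\Phi$-Sobolev inequalities.
{\em Stochastic Process. Appl.}, 140:216--235, 2021.

\bibitem{H} C.~Houdr\'e. Remarks on deviation inequalities for functions of
infinitely divisible random vectors. {\em Ann. Probab.}, 30:1223--1237, 2002.

\bibitem{HM1} C.~Houdr\'e and P.~Marchal. On the concentration of measure
phenomenon for stable and related random vectors.
{\em Ann. Probab.}, 32:1496--1508, 2004.

\bibitem{HM2} C.~Houdr\'e and P.~Marchal. Median, concentration and
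fluctuations for L\'evy processes.
{\em Stochastic Process. Appl.}, 118:852--863, 2008.

\bibitem{HP} C.~Houdr\'e and N.~Privault. Concentration and deviation
inequalities in infinite dimensions via covariance representations.
{\em Bernoulli}, 8:697--720, 2002.

\bibitem{KMP} T.~Klein, Y.~Ma and N.~Privault. Convex concentration
inequalities and forward-backward stochastic calculus.
{\em Electron. J. Probab.}, 11:486--512, 2006.

\bibitem{KM} I.~Kontoyiannis and M.~Madiman. Measure concentration for
compound Poisson distributions. {\em Electron. Comm. Probab.}, 11:45--57, 2006.
arXiv:math/0506435.

\bibitem{LP} G.~Last and M.~Penrose. {\em Lectures on the Poisson Process}.
Cambridge University Press, 2017.

\bibitem{MF} M.~Mollenhauer and C.~Fiedler. Fuk--Nagaev inequality in smooth
Banach spaces: Optimum bounds for distributions of heavy-tailed martingales.
arXiv:2512.10012, 2025.

\bibitem{Pau} V.~Paulauskas. Some comments on deviation inequalities for
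infinitely divisible random vectors. {\em Lithuanian Math. J.}, 42, 2002.

\bibitem{Pin} I.~Pinelis. Optimal tail comparison based on comparison of
moments. In {\em High Dimensional Probability}, Progr. Probab. 43,
pages 297--314. Birkh\"auser, 1998.

\bibitem{Wu} L.~Wu. A new modified logarithmic Sobolev inequality for Poisson
point processes and several applications.
{\em Probab. Theory Related Fields}, 118:427--438, 2000.

\end{thebibliography}

\end{document}
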